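\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
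\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title[A short proof of the planar hot spots theorem]{First Neumann eigenfunctions on simply connected\\ planar domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof that first Neumann eigenfunctions have no interior
critical points on piecewise smooth Jordan domains with convex corners. From a
critical point, one Poisson equation on the disk produces two tangent vector
fields of negative total energy, which Rohleder's principle forbids. The energy
is read off from a pointwise identity, without Green kernels or a multiplicity
bound. Since no boundary regularity is needed, the result extends to all simply
connected planar domains of finite area.
\end{abstract}
\maketitle

\section{Introduction and statement}

The hot spots problem of Rauch \cite{Rau75,BB99} asks whether the extrema of a
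first nonconstant Neumann eigenfunction must lie on the boundary. A planar
domain with holes can violate this \cite{BW99}. Positive answers were long
confined to special classes, such as lip domains \cite{AB04} and triangles
\cite{JM20}.

The preprint \cite{OAI} excludes interior critical points on all smooth bounded
simply connected planar domains. Pineda Montoya, Gallego Gonz\'alez, Porras
Barrera and R\'ua Mu\~noz \cite{PGPR26} extended its method to boundaries with
convex corners, and Li \cite{Li26} to H\"older domains. Deng, Jiang, Yang and Zou
\cite{DJYZ26} treated Lipschitz domains by a more direct argument with only two
boundary multipliers. Each of these proofs depends on a sign property of a kernel
on the disk. Here we prove the theorem of \cite{PGPR26} with an integration by
parts in place of that step. None of the hot spots results just listed is used.

\begin{definition}[\cite{PGPR26}]\label{def:domain}
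A bounded Jordan domain is \emph{admissible} if its boundary is a smooth curve,
or a finite union of arcs that are regular and $C^\infty$ up to their endpoints
and meet at interior angles in $(0,\pi)$.
\end{definition}

Such a domain is simply connected and Lipschitz, and we need nothing more about
it. For any domain $\Omega\subset\R^2=\C$ of finite area, let $\mu$ be the infimum
of $\int_\Omega|\nabla v|^2/\int_\Omega v^2$ over nonzero real $v\in H^1(\Omega)$
with $\int_\Omega v=0$. Let $V$ be the space of real $u\in H^1(\Omega)$ such that
\begin{equation}\label{eq:weak}
\int_\Omega\nabla u\cdot\nabla v=\mu\int_\Omega uv
\qquad\text{for all real }v\in H^1(\Omega).
\end{equation}
Elements of $V$ are smooth in $\Omega$. On a bounded Lipschitz domain $\mu>0$, and
$V$ is the eigenspace of the first positive Neumann eigenvalue.

\subsection*{Disk notation}
We write $\D$ for the unit disk, $\Sone$ for its boundary, $z=re^{i\theta}$, and
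$\D_\eps=\{\eps<r<1\}$. Plane vectors are identified with complex numbers, and
$\partial=\frac12(\partial_x-i\partial_y)$, $\db=\frac12(\partial_x+i\partial_y)$.
Functions on $\D$ are complex valued unless we say otherwise. We use the real
inner product $\ip fg=\re\int_\D f\bar g$ and its norm $\|\cdot\|$. We also fix a
smooth real cutoff $\chi$ with $\chi=0$ for $r\le\frac12$ and $\chi=1$ for
$r\ge\frac34$.

\begin{theorem}\label{thm:A}
Let $\Omega$ be a simply connected planar domain of finite area with $\mu>0$, and
let $0\ne u\in V$. Then
\[
\nabla u(x)\ne0\qquad(x\in\Omega).
\]
If $\Omega$ is bounded and Lipschitz, in particular if it is admissible, then $u$
is continuous on $\overline\Omega$ and
\[
\min_{\partial\Omega}u<u(x)<\max_{\partial\Omega}u\qquad(x\in\Omega).
\]
\end{theorem}

\begin{remark}
The eigenvalue is allowed to be multiple. The admissible case is the main theorem
of \cite{PGPR26}, and the Lipschitz case is contained in \cite{Li26} and in
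\cite{DJYZ26}. The finite-area class is explicitly left uncovered in \cite{Li26},
and in that generality the statement appears to be new.
\end{remark}

\subsection*{Strategy of the proof}
Map $\D$ conformally onto $\Omega$ so that $0$ goes to a supposed critical point.
The gradient of $u$ becomes a function $X$ on $\D$ with $X(0)=0$.

\emph{1. A nonnegative energy.} Every tangent field $Z$ satisfies
$E(Z)=\|\partial Z\|^2-\|kZ\|^2\ge0$, where $k$ is a multiple of the derivative of
the conformal map (Proposition~\ref{prop:rohleder}).

\emph{2. Two test fields.} Solve $\bar z^2\,\partial\db Y=\partial X$ with $Y=0$ on
$\Sone$, and set
\[
A=\frac X{\bar z}+Y,\qquad B=\bar zX+\Big(\frac1z-\bar z\Big)\bar z^2\,\db Y .
\]
Because $X(0)=0$, we can choose $Y$ so that $A$ and $B$ are $H^1$ near the origin.
Then $A+B$ and $i(A-B)$ are tangent (Lemma~\ref{lem:fields}), so
$E(A)+E(B)\ge0$.

\emph{3. An identity.} Expanding squares and integrating by parts gives
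\[
E(A)+E(B)=-\|kY\|^2-\|k(B-X/z)\|^2
\]
(Proposition~\ref{prop:identity}). Thus $Y=0$, which forces $u=0$.

\emph{Organization.} Section~\ref{sec:prelim} moves the problem to the disk.
Section~\ref{sec:vector} carries out step~1, Section~\ref{sec:identity} carries
out steps~2 and~3, and Section~\ref{sec:proof} concludes.

\subsection*{Relation to previous work}
Step~1 is Rohleder's variational principle \cite{Roh21}. Weak versions for rough
boundaries appear in \cite[Section~4]{Li26} and \cite[Lemma~2.2]{DJYZ26}. The idea
of testing it on scalar multiples of the boundary gradient, after a conformal map,
is from \cite{OAI}. So is the device of subtracting a vanishing mixed energy,
which we use in step~3. In \cite{OAI,PGPR26,Li26} the multipliers are the
coordinates of a Hilbert space embedding supplied by a reciprocal-kernel theorem,
and the contradiction requires $\dim V\le2$ and unique continuation; see
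\cite{Ban26c} for an exposition.

The closest work is \cite{DJYZ26}, and the outline of our proof agrees with
theirs. The two multipliers $\cos\theta$ and $\sin\theta$ appear there first. So
do the splitting of the gradient into an $H^1$ part and an antiholomorphic part,
the cancellation of a pole by the critical point, and the tangency criterion in
Lemma~\ref{lem:tangent}\ref{it:mult}. Their comparison fields solve a
Schr\"odinger equation with the multiplied boundary data. The energies are
compared through a Fourier computation for the harmonic parts and a Green
representation of the remainders, and the sign comes from a lemma on the strict
positivity of a kernel. That framework uses the strict gap between $\mu$ and the
first Dirichlet eigenvalue, and higher integrability of the conformal derivative.

Our contribution is Section~\ref{sec:identity}. The single function $Y$ supplies
both the splitting and the test fields, and it turns the term that would have to
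be estimated into the exact Laplacian $\partial\db|Y|^2$. This removes the
Schr\"odinger boundary problem, the Green representation, the Fourier computation
and the kernel lemma. The strict gap and the higher integrability are then no
longer needed.

\section{Classical inputs and transfer to the disk}\label{sec:prelim}

Besides the Riemann mapping theorem and interior regularity, we use the following
standard facts.

\begin{lemma}[classical inputs]\label{lem:std}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item\label{it:H1} A function in $H^1_\loc(\D)$ whose gradient is in $L^2(\D)$
belongs to $H^1(\D)$.
\item\label{it:poisson} Let $h\in L^2(\D)$ be locally bounded and let $P$ be a
polynomial. The problem $\partial\db W=h$ in $\D$, $W=P$ on $\Sone$, has a solution
$W\in H^2(\D)\cap C^1(\D)$. It is smooth on any open set where $h$ is smooth.
\item\label{it:cont} On a bounded planar Lipschitz domain, a weak solution of
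$-\Delta u=f\in L^2(\Omega)$ with homogeneous Neumann condition is continuous on
$\overline\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}[References]
For \ref{it:H1}, apply Poincar\'e's inequality to truncations. For
\ref{it:poisson} see \cite[Lemma~4.1, Corollary~8.11 and Theorem~8.12]{GT}.
Part~\ref{it:cont} is a case of \cite[Theorem~3.14]{Nit11}; it serves only to give
meaning to the boundary values in Theorem~\ref{thm:A}.
\end{proof}

From now on $\Omega$ and $u$ are as in the first sentence of Theorem~\ref{thm:A},
and $\Phi:\D\to\Omega$ is a conformal bijection. Put
\[
k=\tfrac12\sqrt\mu\,\Phi',\qquad
\cH=\{\phi\in H^1(\D):\im\phi\in H^1_0(\D)\}.
\]
The function $k$ is holomorphic, has no zeros, and lies in $L^2(\D)$. For
$v=\phi\circ\Phi^{-1}$ we have
\begin{equation}\label{eq:change}
\int_\Omega|\nabla v|^2=\|\nabla\phi\|^2,\qquad \mu\int_\Omega|v|^2=4\|k\phi\|^2 .
\end{equation}

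\begin{lemma}\label{lem:scalar}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item\label{it:onto} The map $\db:\cH\to L^2(\D)$ is onto. For
$\phi=\phi_1+i\phi_2$ and $\psi=\psi_1+i\psi_2$ in $\cH$,
\[
4\ip{\db\phi}{\db\psi}=\int_\D(\nabla\phi_1\cdot\nabla\psi_1+\nabla\phi_2\cdot\nabla\psi_2).
\]
\item\label{it:dir} $2\|k\phi\|\le\|\nabla\phi\|$ for every $\phi\in H^1_0(\D)$.
\item\label{it:neu} If $\phi\in\cH$, then $k\phi\in L^2(\D)$, and
$\|k(\phi-c)\|\le\|\db\phi\|$ for some $c\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:onto} We have $2\db\phi=\nabla\phi_1+i\nabla\phi_2$. The fields
$i\nabla\phi_2$, with $\phi_2\in H^1_0(\D)$ real, form a closed subspace of
$L^2(\D)$. Its orthogonal complement consists of the curl-free fields. On the disk
these are the gradients of real $H^1$ functions, by
Lemma~\ref{lem:std}\ref{it:H1}. Both assertions follow.

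\ref{it:dir} We use the plane-wave argument of Filonov \cite{Fil05}. Let
$0\ne v\in C_c^\infty(\Omega)$ be real, let $\lambda$ be its Rayleigh quotient, and
put $e(x)=\exp(i\sqrt\lambda\,x_1)$. The Hermitian form
$\int_\Omega(\nabla f\cdot\nabla\bar g-\lambda f\bar g)$ vanishes on the pairs
$(v,v)$, $(e,e)$ and $(e,v)$, hence on the complex span of $v$ and $e$. This span
is two-dimensional, so it contains a nonzero function of mean zero. Therefore
$\mu\le\lambda$. Now use \eqref{eq:change} and density.

\ref{it:neu} If $\phi_1$ is bounded, then $\phi_1\circ\Phi^{-1}\in H^1(\Omega)$,
and the definition of $\mu$ gives $2\|k(\phi_1-c)\|\le\|\nabla\phi_1\|$ for some
$c\in\R$. In general, apply this to the truncations of $\phi_1$. The resulting
constants stay bounded because $|k|$ is bounded below on $\{r\le\frac12\}$, so
Fatou's lemma gives the same inequality for $\phi_1$. Combine it with \ref{it:dir}
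for $\phi_2$ and with \ref{it:onto}. Finally $k\phi\in L^2$ because $k\in L^2$.
\end{proof}

Let $U=u\circ\Phi$, which is in $H^1(\D)$ by Lemma~\ref{lem:std}\ref{it:H1}, and let
\[
X=\db U/\bar k=\mu^{-1/2}(\nabla u)\circ\Phi .
\]
Both functions are smooth in $\D$. Since $\partial\db U=-|k|^2U$ and $k$ is
holomorphic,
\begin{equation}\label{eq:X}
\partial X=-kU,\qquad \db\partial X=-|k|^2X .
\end{equation}
In particular $kX$ and $\partial X$ lie in $L^2(\D)$. For $\phi\in\cH$,
Lemma~\ref{lem:scalar}\ref{it:neu} shows that $\phi_1\circ\Phi^{-1}\in H^1(\Omega)$.
Hence \eqref{eq:weak} and Lemma~\ref{lem:scalar}\ref{it:onto} give
\begin{equation}\label{eq:weakdisk}
\ip{\db U}{\db\phi}=\ip{kU}{k\phi}\qquad(\phi\in\cH).
\end{equation}

\section{The vector principle and tangent fields}\label{sec:vector}

A \emph{field} is a function $Z\in H^1_\loc(\D)$ with $kZ,\partial Z\in L^2(\D)$.
For fields put
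\[
E(Z,Z')=\ip{\partial Z}{\partial Z'}-\ip{kZ}{kZ'},\qquad E(Z)=E(Z,Z).
\]
A field $Z$ is \emph{tangent} if
\begin{equation}\label{eq:tangent}
\re\int_\D\partial(\bar kZ\bar\phi)=\ip{\bar kZ}{\db\phi}+\ip{\partial Z}{k\phi}=0
\qquad(\phi\in\cH).
\end{equation}
The first equality is just the product rule. In terms of the vector field
$Z\circ\Phi^{-1}$ on $\Omega$, condition \eqref{eq:tangent} says weakly that the
normal component vanishes, and $4E$ is the form
$\int_\Omega(\operatorname{div}^2+\operatorname{curl}^2-\mu|\cdot|^2)$.

\begin{proposition}[Rohleder's principle \cite{Roh21}]\label{prop:rohleder}
Every tangent field $Z$ satisfies $E(Z)\ge0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:scalar} there is $\phi\in\cH$ with $\db\phi=\bar kZ$ and
$\|k\phi\|\le\|kZ\|$. Then \eqref{eq:tangent} gives
$\|kZ\|^2=-\ip{\partial Z}{k\phi}\le\|\partial Z\|\,\|kZ\|$.
\end{proof}

\begin{lemma}[cf.\ {\cite[Lemma~2.5]{DJYZ26}}]\label{lem:tangent}
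\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item\label{it:null} $X$ is tangent, $E(X)=0$, and $E(X,T)=0$ for all
$T\in H^1_0(\D)$.
\item\label{it:mult} Let $f$ be holomorphic on $\C\setminus\{0\}$ and real on
$\Sone$. If $Z\in H^1_\loc(\D)$ and $\chi(Z-\bar fX)\in H^1_0(\D)$, then $Z$ is a
tangent field.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:null} By \eqref{eq:X}, tangency of $X$ is \eqref{eq:weakdisk}, and $E(X)=0$
is its special case $\phi=U$. The last assertion follows from \eqref{eq:X} for
$T\in C_c^\infty(\D)$, and in general by density and
Lemma~\ref{lem:scalar}\ref{it:dir}.

\ref{it:mult} Put $g=\chi f$, so that $Z=\bar gX+Z_0$ with $Z_0\in H^1_0(\D)$.
Functions in $C_c^\infty(\D)$ satisfy \eqref{eq:tangent}, so $Z_0$ is a tangent
field by the same density argument. Next, $\bar gX$ is a field because $g$ is
bounded and $\db g$ has compact support in $\D$. If $\phi\in\cH$, then
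$g\phi\in\cH$. Condition \eqref{eq:tangent} for the pair $(\bar gX,\phi)$ is the
same as for the pair $(X,g\phi)$, and so it holds.
\end{proof}

\section{Two test fields and the energy identity}\label{sec:identity}

Throughout this section we assume that $X(0)=0$. Then $\db\partial X(0)=0$ by
\eqref{eq:X}. Hence the polynomial
\[
F(z)=\partial X(0)\,z+\tfrac12\partial^2X(0)\,z^2
\]
satisfies $\partial X-F'=O(r^2)$ at the origin. By
Lemma~\ref{lem:std}\ref{it:poisson} there is $W\in H^2(\D)\cap C^1(\D)$, smooth
away from $0$, with
\[
\partial\db W=\frac{\partial X-F'}{\bar z^2}\quad\text{in }\D,\qquad
W=zF\quad\text{on }\Sone .
\]
Define
\begin{equation}\label{eq:YR}
Y=W-\frac F{\bar z},\qquad R=\bar z^2\,\db Y=F+\bar z^2\,\db W .
\end{equation}
Then $R\in H^1(\D)$ and $Y\in H^2(\D_\eps)$ for each $\eps\in(0,1)$. Moreover
$Y=0$ on $\Sone$, and
\begin{equation}\label{eq:Y}
\partial R=\bar z^2\,\partial\db Y=\partial X\qquad(z\ne0).
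\end{equation}
The two test fields are
\begin{equation}\label{eq:AB}
A=\frac X{\bar z}+Y,\qquad B=\bar z(X-R)+\frac Rz .
\end{equation}

\begin{lemma}\label{lem:fields}
$A+B$ and $i(A-B)$ are tangent fields. In particular $A$ and $B$ are fields.
\end{lemma}

\begin{proof}
By \eqref{eq:YR},
\[
A=W+\frac{X-F}{\bar z},\qquad
B=\bar z(X-R)+\frac Fz+\frac{\bar z^2}{z}\,\db W .
\]
The function $X-F$ is smooth and equals $\db X(0)\,\bar z+O(r^2)$, so
$(X-F)/\bar z$ is Lipschitz near $0$. Also $F/z$ is a polynomial, $\bar z^2/z$ is
Lipschitz, and $\db W\in H^1(\D)$. Thus $A,B\in H^1_\loc(\D)$. The differences
\[
A-X/\bar z=Y,\qquad B-\bar zX=(1/z-\bar z)R
\]
lie in $H^1(\D_\eps)$ and have zero trace on $\Sone$. Apply
Lemma~\ref{lem:tangent}\ref{it:mult} to $A+B$ with $f=z+1/z$, and to $i(A-B)$ with
$f=i(z-1/z)$.
\end{proof}

\begin{proposition}[energy identity]\label{prop:identity}
$E(A)+E(B)=-\|kY\|^2-\|k(B-X/z)\|^2$.
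\end{proposition}

\begin{proof}
We first compute pointwise, for $z\ne0$. Any complex numbers $x,y,b$ satisfy
\begin{equation}\label{eq:squares}
\Big|\frac x{\bar z}+y\Big|^2+|b|^2
=|y|^2+\Big|b-\frac xz\Big|^2+2\re\Big[\bar x\Big(\frac b{\bar z}+\frac yz\Big)\Big].
\end{equation}
Put $S=B/\bar z+Y/z$. Taking $(x,y,b)=(X,Y,B)$ gives
\begin{equation}\label{eq:mass}
|A|^2+|B|^2=|Y|^2+|B-X/z|^2+2\re(\bar XS).
\end{equation}
By \eqref{eq:Y} and \eqref{eq:AB},
\[
\partial A=\frac{\partial X}{\bar z}+\partial Y,\qquad
\partial B-\frac{\partial X}z=-\frac R{z^2},\qquad
\frac{\partial B}{\bar z}+\frac{\partial Y}z=\partial S+\frac Y{z^2}.
\]
Furthermore $|R/z^2|=|\db Y|$ and $\overline{\partial X}/z^2=\overline{\partial\db Y}$.
So \eqref{eq:squares} with $(x,y,b)=(\partial X,\partial Y,\partial B)$ gives
\begin{equation}\label{eq:deriv}
\begin{aligned}
|\partial A|^2+|\partial B|^2
&=|\partial Y|^2+|\db Y|^2+2\re\big(Y\,\overline{\partial\db Y}\big)
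 +2\re\big(\overline{\partial X}\,\partial S\big)\\
&=\partial\db|Y|^2+2\re\big(\overline{\partial X}\,\partial S\big).
\end{aligned}
\end{equation}

Subtract $|k|^2$ times \eqref{eq:mass} from \eqref{eq:deriv} and integrate over
$\D_\eps$, with $\eps<\frac12$. The proposition follows once we show that
\[
I_\eps=\int_{\D_\eps}\partial\db|Y|^2,\qquad
J_\eps=\re\int_{\D_\eps}\big(\overline{\partial X}\,\partial S-|k|^2\bar XS\big)
\]
both tend to zero with $\eps$.

By \eqref{eq:YR}, $Y$ and its radial derivative are bounded near $0$. Since
$Y\in H^2(\D_\eps)$ vanishes on $\Sone$, Green's formula gives
\[
I_\eps=-\frac14\int_{r=\eps}\partial_r|Y|^2\,ds=O(\eps).
\]

For $J_\eps$ write $S=X+T$. By \eqref{eq:AB} and \eqref{eq:YR},
\[
T=(r^{-2}-1)R+\frac Yz=\frac Wz+\frac{\bar z}z\,\db W-R .
\]
The first expression shows that $\chi T\in H^1_0(\D)$. The second shows that
$T=W(0)/z+O(1)$ at the origin. Split $S=X+\chi T+(1-\chi)T$. By
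Lemma~\ref{lem:tangent}\ref{it:null}, the contribution of $X$ to $J_\eps$ tends to
$E(X)=0$, and that of $\chi T$ equals $E(X,\chi T)=0$. By \eqref{eq:X}, the
contribution of $(1-\chi)T$ is the real part of
\[
\int_{\D_\eps}\partial\big((1-\chi)T\,\overline{\partial X}\big)
=-\frac12\int_{r=\eps}T\,\overline{\partial X}\,e^{-i\theta}\,ds
=-\frac12W(0)\,\overline{\partial X(0)}\int_0^{2\pi}e^{-2i\theta}\,d\theta+O(\eps).
\]
The last integral is zero, so $J_\eps\to0$.
\end{proof}

\begin{remark}
The construction is modeled on the linear case $X=az+b\bar z$. There
$Y=a(z^2-z/\bar z)$, $A=az^2+b$ and $B=a+b\bar z^2$, so $A$ and $B$ are the harmonic
extensions of $e^{i\theta}X$ and $e^{-i\theta}X$ from $\Sone$. In general, $A$ and
$B$ need not solve the equation satisfied by $X$.
\end{remark}

\section{Proof of Theorem A}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $\nabla u(p)=0$ for some $p\in\Omega$, and choose $\Phi$ with
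$\Phi(0)=p$. Then $X(0)=0$, and Section~\ref{sec:identity} applies.
Proposition~\ref{prop:rohleder}, Lemma~\ref{lem:fields}, the parallelogram law and
Proposition~\ref{prop:identity} give
\[
0\le E(A+B)+E\big(i(A-B)\big)=2E(A)+2E(B)\le-2\|kY\|^2 .
\]
As $k$ has no zeros, $Y=0$. Then $kU=-\partial X=0$ by \eqref{eq:X} and
\eqref{eq:Y}, so $u=0$. This contradiction proves that $\nabla u$ has no zero in
$\Omega$.

If $\Omega$ is bounded and Lipschitz, then $u$ is continuous on $\overline\Omega$ by
Lemma~\ref{lem:std}\ref{it:cont}, so it has a maximum and a minimum there. A point
of $\Omega$ at which either value is taken would be critical. The two strict
inequalities follow.
\end{proof}

\section{Concluding remarks}

The corners play no part in the proof. The only boundary regularity needed for
$\nabla u\ne0$ is that of the Poisson equation on the round disk. The
antiholomorphic function $X-R$ may behave badly near $\Sone$, but in $A$ and $B$
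it is multiplied only by $1/\bar z$ and $\bar z$, so it does not contribute to
$\partial A$ or $\partial B$.

Burdzy \cite{Bur26} and Ba\~nuelos \cite{Ban26a} deduced from \cite{OAI} that, for
rough simply connected domains with compact Neumann resolvent and simple $\mu$,
the supremum and infimum of $u$ are approached in every boundary layer. Ba\~nuelos
\cite{Ban26b} obtained strict boundary attainment on Lipschitz domains without
simplicity. Theorem~\ref{thm:A} removes simplicity for the whole finite-area
class. Indeed, finite area makes each set
$\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge\delta\}$ compact, so an
extremal value not approached in some boundary layer would be attained at a
critical point.

Our argument uses flatness through the holomorphy of $k$. We do not recover the
results of \cite{DJYZ26} for the hyperbolic plane and the sphere.

\end{document}
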